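\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\sfa{\mathsf{a}}
\def\epsi{\varepsilon}

\begin{document}

\title[Mixed norms and separated variables]{Parabolic equations in one space dimension with measurable coefficients: the exact range of $L^x_qL^t_p$ estimates and coefficients with separated variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<\kappa<1$ and $K=(1+\kappa)/(1-\kappa)$. We study the equation $u_t-au_{xx}=f$ in the spaces $L_q(\bR;L_p(0,1))$, in which time is integrated first. We prove that the Cauchy problem is well posed for every measurable $\kappa\le a\le\kappa^{-1}$ if and only if $K^{-1}<p-1<K$ and $K^{-2}<(p-1)(q-1)<K^2$. A single coefficient, smooth outside one point, violates the a priori estimate for all other pairs. The same range is obtained for divergence form equations. We also show that for every $p\ne2$ the $W^{1,2}_p$ estimate fails for some coefficient of the form $\alpha(t)+\beta(x)$, and that for such sums the solvability interval around $2$ has size of order $\sqrt\kappa$ as $\kappa\downarrow0$.
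\end{abstract}

\maketitle

\section{Introduction}

Let $a=a(t,x)$ be a measurable function on $\cQ=(0,1)\times\bR$ such that
\begin{equation}\label{eq:ell}
 \kappa\le a\le\kappa^{-1},\qquad 0<\kappa<1.
\end{equation}
This paper concerns the equations
\begin{align}
 u_t-au_{xx}&=f,\label{eq:nondiv}\\
 v_t-(av_x)_x&=f_x,\label{eq:div}
\end{align}
with zero initial data. For $p,q\in(1,\infty)$ put
\[
 \|f\|_{p,q}=\bigg(\int_\bR\Big(\int_0^1|f(t,x)|^p\,dt\Big)^{q/p}dx\bigg)^{1/q}.
\]
We ask for which exponents \eqref{eq:ell} alone implies
\begin{equation}\label{eq:est}
 \|u_t\|_{p,q}+\|u_{xx}\|_{p,q}\le N\|u_t-au_{xx}\|_{p,q}.
\end{equation}
When $p=q$ this is the usual $W^{1,2}_p$ estimate.

The case $p=q=2$ is an integration by parts. If $a$ depends on only one variable, or has small mean oscillation in one of them, the $W^{1,2}_p$ estimate holds for all $p$; see the survey \cite{Dong}, and \cite{DK} for mixed norms under oscillation assumptions. For general $a$, Krylov \cite{Krylov} obtained solvability for $p=q$ near $2$ and gave counterexamples for $p\notin[3/2,3]$. The work closest to ours is that of Dong and Li \cite{DL}. They proved solvability for $p=q$ with $|p-2|<c\kappa$, and showed by convex integration that the estimate fails at
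\[
 p_+=\frac2{1-\kappa}\quad\text{and}\quad p_-=\frac2{1+\kappa}.
\]
For divergence form equations, mixed-norm estimates with exponents in a small neighborhood of $(2,2)$ appear in \cite{AHLR}. Counterexamples to maximal regularity in dimensions two and higher were given in \cite{BMV}.

We first determine all pairs for which \eqref{eq:est} holds. With $K=(1+\kappa)/(1-\kappa)$, they form the set
\begin{equation}\label{eq:region}
 \cR_\kappa=\big\{(p,q):\ K^{-1}<p-1<K,\quad K^{-2}<(p-1)(q-1)<K^2\big\}.
\end{equation}
The first condition says that $p_-<p<p_+$, and on the diagonal the second one says the same. Off the diagonal the spatial exponent may leave this interval. For instance, when $p=2$ the range is $1+K^{-2}<q<1+K^2$, and as $p\downarrow p_-$ the upper limit for $q$ tends to $1+K^3$. Thus a solution with $u_{xx}\notin L_{p_+}$ can still have much better integrability in $x$ after averaging in time.

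Our second result concerns the structure of counterexamples. Coefficients $\alpha(t)$, $\beta(x)$, and $\alpha(t)\beta(x)$ admit the $W^{1,2}_p$ estimate for all $p$. We show that multiplication is the only way of combining a function of $t$ with a function of $x$ that always has this property. In particular, for every $p\ne2$ the estimate fails for a sum $\alpha(t)+\beta(x)$ of two positive functions, each taking two values.

The positive results rest on a family of growing intervals, a one-dimensional version of the ball construction of Jerrard \cite{Jerrard} and Sandier \cite{Sandier}. For $p>2$ it produces a weight $\rho(x)$ satisfying a sharp inequality on every interval (Lemma \ref{lem:weight}). We combine this inequality with an obstacle problem that truncates $u_{xx}$ at the variable height $\lambda\rho(x)$. Concave envelopes are familiar from the parabolic Alexandrov estimate \cite{Tso}, and the integration in $\lambda$ follows the representation of Burkholder's function \cite{Burkholder} by Baernstein and Montgomery-Smith \cite{BM}. A related truncation, at a constant height, is used in the recent proof of Iwaniec's conjecture \cite{Agazzi}. For $p<2$ we find a quantity that is monotone along the growing intervals when the solution is convex in $x$. We then use the real-variable method of Caffarelli and Peral \cite{CP} and Shen \cite{Shen}.

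The counterexamples are built from alternating splittings in space and time, like the staircases in \cite{AFS,DL}. To reach the curved part of $\partial\cR_\kappa$, we replace the staircase by a branching process on two rays. The passage from splittings to functions uses rapidly increasing frequencies, an idea of Bourgain \cite{Bourgain}.

The results are stated in Section \ref{sec:main}, and Section \ref{sec:aux} contains three auxiliary lemmas. The positive estimates are proved in Sections \ref{sec:above} and \ref{sec:below}. Section \ref{sec:counter} shows that $\cR_\kappa$ cannot be enlarged. Coefficients with separated variables are treated in Section \ref{sec:sep}.

\section{Main results}\label{sec:main}

Let $L_{p,q}$ be the space of functions on $\cQ$ with $\|f\|_{p,q}<\infty$, and let
\[
 \mathring W^{1,2}_{p,q}=\{u:\ u,u_x,u_{xx},u_t\in L_{p,q},\ u(0,\cdot)=0\}.
\]
We write one index when $p=q$. All exponents lie in $(1,\infty)$.

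\begin{theorem}\label{thm:pos}
Let $(p,q)\in\cR_\kappa$ and let $a$ satisfy \eqref{eq:ell}. For every $f\in L_{p,q}$, equation \eqref{eq:nondiv} has a unique solution $u\in\mathring W^{1,2}_{p,q}$, and \eqref{eq:est} holds with $N=N(\kappa,p,q)$.
\end{theorem}

\begin{theorem}\label{thm:neg}
For each $\kappa\in(0,1)$ there is a coefficient $a$ satisfying \eqref{eq:ell}, smooth outside one point of $\cQ$, with the following property. For every $(p,q)\notin\cR_\kappa$ there are $\phi_n\in C_0^\infty(\cQ)$ such that
\begin{equation}\label{eq:fail}
 \|\phi_{n,xx}\|_{p,q}=1,\qquad
 \|\phi_n\|_{p,q}+\|\phi_{n,x}\|_{p,q}+\|\phi_{n,t}-a\phi_{n,xx}\|_{p,q}\to0.
\end{equation}
\end{theorem}

Differentiation in $x$ gives the same range for \eqref{eq:div}.

\begin{corollary}\label{cor:div}
Under the assumptions of Theorem \ref{thm:pos}, equation \eqref{eq:div} with zero initial data has a unique weak solution with $v,v_x\in L_{p,q}$, and $\|v_x\|_{p,q}\le N\|f\|_{p,q}$. For the coefficient of Theorem \ref{thm:neg}, this estimate fails whenever $(p,q)\notin\cR_\kappa$.
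\end{corollary}

Next let $A=(A_{ij})$ be a $2\times2$ matrix with positive entries, and set
\[
 \delta=\min\Big\{\frac{A_{11}A_{22}}{A_{12}A_{21}},\ \frac{A_{12}A_{21}}{A_{11}A_{22}}\Big\}^{1/4}.
\]
Given measurable functions $i(t)$ and $j(x)$ with values in $\{1,2\}$, consider
\begin{equation}\label{eq:sep}
 a(t,x)=A_{i(t)j(x)}.
\end{equation}

\begin{theorem}\label{thm:sep}
(i) If $|1-2/p|<\delta$, then \eqref{eq:nondiv} is uniquely solvable in $\mathring W^{1,2}_p$ for every $f\in L_p$ and every coefficient \eqref{eq:sep}.

(ii) There are piecewise constant $i$ and $j$, each with jumps accumulating at one point at most, such that functions satisfying \eqref{eq:fail} exist for every $p=q$ with $|1-2/p|>2\delta/(1+\delta^2)$.
\end{theorem}

\begin{corollary}\label{cor:sum}
For coefficients $a=\alpha(t)+\beta(x)$ satisfying \eqref{eq:ell}, equation \eqref{eq:nondiv} is uniquely solvable in $\mathring W^{1,2}_p$ if $|1-2/p|<\sqrt{\kappa/2}$. There is such a coefficient, with $\alpha$ and $\beta$ positive and two-valued, for which the $W^{1,2}_p$ estimate fails whenever $|1-2/p|>\sqrt{8\kappa}$.
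\end{corollary}

\begin{remark}
Let $\Psi$ be a Borel function on $\bR^2$ lying between two positive constants. If $\Psi$ is not a product of two functions of one variable, some $2\times2$ matrix of its values has $\delta<1$. By Theorem \ref{thm:sep} and Lemma \ref{lem:diag} below, the $W^{1,2}_p$ estimate therefore holds for all $p$ and all coefficients $\Psi(\alpha(t),\beta(x))$ exactly when $\Psi$ is such a product. Theorem \ref{thm:sep} and Corollary \ref{cor:sum} locate the critical value of $|1-2/p|$ up to factors of $2$ and $4$, respectively. We do not determine it exactly for these two classes.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

Let $\cD$ consist of the restrictions to $\cQ$ of functions in $C_0^\infty((0,\infty)\times\bR)$. It is dense in $\mathring W^{1,2}_{p,q}$. We use the classical fact that the heat potential is an isomorphism of $L_{p,q}$ onto $\mathring W^{1,2}_{p,q}$ for all $p,q$. It follows from the multiplier theorem for mixed norms \cite{Lizorkin}.

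Let $\cA$ be a family of coefficients lying between two fixed positive constants. Assume that it is stable under $a\mapsto a^\lambda$, $0\le\lambda\le1$, and under $a\mapsto a(1-t,x)$. Call $(p,q)$ \emph{good} for $\cA$ if \eqref{eq:est} holds with one constant for all $a\in\cA$ and $u\in\cD$. Unless stated otherwise, $\cA$ is the class \eqref{eq:ell}.

\begin{lemma}\label{lem:good}
If $(p,q)$ is good for $\cA$, then $\partial_t-a\partial_{xx}:\mathring W^{1,2}_{p,q}\to L_{p,q}$ is an isomorphism for each $a\in\cA$, and $(p',q')$ is good. The points $(1/p,1/q)$ corresponding to good pairs form a convex set.
\end{lemma}

\begin{proof}
The pair $(2,2)$ is good because $\int_\cQ u_tu_{xx}\le0$. The left side of \eqref{eq:est} is an equivalent norm on $\mathring W^{1,2}_{p,q}$. For a good pair, the method of continuity along $a^\lambda$ thus gives unique solvability for data in $L_{p,q}$, and also for data in $L_{p,q}\cap L_2$ with solutions in $\mathring W^{1,2}_{p,q}\cap\mathring W^{1,2}_2$. Let $S_af=u_{xx}$, where $u$ is the $\mathring W^{1,2}_2$ solution. It follows that $(p,q)$ is good if and only if the operators $S_a$ are uniformly bounded in the norm of $L_{p,q}$. Convexity now follows from the Riesz--Thorin theorem for mixed norms \cite{BP}.

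For duality we argue as in \cite[Section 5]{DL}. If $w\in W^{1,2}_2$ solves $-w_t-aw_{xx}=g$ with $w(1,\cdot)=0$, then $\int_\cQ u_{xx}g=\int_\cQ fw_{xx}$. Hence $S_a^*$ is $S_{a(1-t,x)}$ conjugated by the reflection in time.
\end{proof}

The set $\cR_\kappa$ enters the positive results through a quadratic form. Given $\bar q\ge p$, put
\begin{equation}\label{eq:param}
 \theta=1-\frac p{\bar q},\qquad \sigma=\frac{p-2+\theta}{p-1},\qquad \nu=\frac{p-1+\theta}p,
\end{equation}
and, for a parameter $\mu>0$,
\[
 B(s,h,\Lambda)=s(h-\sigma\Lambda)+\mu\Lambda(\nu\Lambda-h).
\]

\begin{lemma}\label{lem:form}
If $(p,\bar q)\in\cR_\kappa$, there are $\mu,c>0$ such that
\[
 B(ah,h,\Lambda)\ge c(h^2+\Lambda^2)\quad\text{for all }h,\Lambda\in\bR,\ a\in[\kappa,\kappa^{-1}].
\]
\end{lemma}

\begin{proof}
We have $\nu-\sigma=(1-\theta)/(p(p-1))>0$. Put $X=\sqrt\nu$, $Y=\sqrt{\nu-\sigma}$, and $y=\sqrt{\mu/a}$. The form $ah^2-(a\sigma+\mu)h\Lambda+\mu\nu\Lambda^2$ is positive definite if and only if $|X^2-Y^2+y^2|<2Xy$, that is,
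\[
 |X-Y|<y<X+Y.
\]
Since $X^2/Y^2=(p-1)(\bar q-1)$, the assumption gives $|X-Y|<\kappa(X+Y)$. As $a$ varies, $y$ runs over $[\sqrt{\mu\kappa},\sqrt{\mu/\kappa}]$, so a suitable $\mu$ exists.
\end{proof}

We now describe the growing intervals. Start from finitely many nondegenerate compact intervals with disjoint interiors. Let $E$ be their union and $Z$ the set of their centers. For $0\le r\le1$, obtain $E_r$ by contracting each interval about its center by the factor $r$. For $r\ge1$, let the intervals expand about their centers with lengths proportional to $r$. Whenever two of them touch, replace them by their union and continue. The sets $E_r$ increase, and $|E_r|=r|E|$. The function
\[
 r(x)=\min\{r:x\in E_r\}
\]
is continuous, piecewise linear, and comparable to $\operatorname{dist}(x,Z)$, with constants depending on the initial intervals.

For a bounded interval $I$, let $\ell_I\varphi$ be the affine function that agrees with $\varphi$ at the endpoints of $I$.

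\begin{lemma}\label{lem:weight}
Let $\gamma>0$ and $\rho(x)=r(x)^\gamma$. For every bounded interval $I$,
\[
 \int_I\rho\,(\ell_I\rho-\rho)\,dx\le\frac\gamma{1+\gamma}\int_I\rho^2\,dx.
\]
\end{lemma}

\begin{proof}
Let $P$ be a primitive of $\rho$, and let $P_I$ be its mean on $I$. Integrating by parts,
\[
 \int_I\rho\,(\ell_I\rho-\rho)=\int_I(P-P_I)\rho'.
\]
Let $J$ be a component of $E_r$, and let $r_1<r$. Then $E_{r_1}\cap J$ has measure $(r_1/r)|J|$. Its barycenter is the center of $J$, because neither expansion nor merging moves the barycenter. Consequently,
\[
 \int_J\rho\,\ell=\frac{r^\gamma}{1+\gamma}\int_J\ell\quad\text{for every affine }\ell.
\]
Almost every $x$ is an endpoint of a component $J(x)$ of $E_{r(x)}$. With the upper sign for right endpoints, the last identity and the rule of expansion give
\[
 P(x)-P_{J(x)}=\pm\frac{|J(x)|\rho(x)}{2(1+\gamma)},\qquad \rho'(x)=\pm\frac{2\gamma\rho(x)}{|J(x)|}.
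\]
Their product is $\gamma\rho^2/(1+\gamma)$. It remains to check the sign of
\[
 \int_I(P_{J(x)}-P_I)\rho'(x)\,dx=\int_0^\infty\sum_{x\in I,\ \rho(x)=y}\pm(P_{J(x)}-P_I)\,dy.
\]
A component with both endpoints in $I$ contributes zero to the sum. If only the right endpoint of $J$ is in $I$, then each endpoint of $J$ lies to the left of the corresponding endpoint of $I$. Since $P$ increases, $P_J\le P_I$. If only the left endpoint is in $I$, then $P_J\ge P_I$. The sum is therefore nonpositive.
\end{proof}

\section{The positive estimates for \texorpdfstring{$p>2$}{p>2}}\label{sec:above}

In this section $2<p\le\bar q$, $(p,\bar q)\in\cR_\kappa$, and $\gamma=\theta/(p-2)$. We fix $u\in\cD$ and write $s=u_t$, $h=u_{xx}$, and $f=s-ah$.

\subsection{An obstacle problem}

Let $\rho(x)$ be a measurable function comparable to $\operatorname{dist}(x,Z)^\gamma$, where $Z$ is finite and nonempty. Denote by $\cG_I$ the Green operator of $-d^2/dx^2$ on a bounded open interval $I$. For $\lambda>0$ and fixed $t$, define
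\[
 \omega_\lambda(x)=\sup_{I\ni x}\cG_I(h-\lambda\rho)(x),\qquad
 \Theta(x)=\sup_{I\ni x}\frac{\cG_Ih(x)}{\cG_I\rho(x)},\qquad
 \Lambda=\frac{\Theta\rho}{1+\gamma}.
\]
Note that $\cG_Ih=\ell_Iu-u$ is bounded. Small intervals show that $\omega_\lambda\ge0$, and large ones that $\Theta\ge0$. Put
\[
 \Omega_\lambda=\{\omega_\lambda>0\}=\{\Theta>\lambda\}.
\]

To justify the integrations below, we first check that
\begin{equation}\label{eq:decay}
 \Lambda\le N(u,\rho)(1+|x|)^{-2}.
\end{equation}
The quotient $\cG_I\rho(x)/\cG_I1(x)$ is an average of $\rho$ with density at most $2/|I|$, so it is at least $c|I|^\gamma$. If $|I|\le\operatorname{dist}(x,Z)/2$, it is at least $c\rho(x)$. Hence it is always at least $c\rho(x)$, and $\Lambda$ is bounded. Now let $x$ be large and $I=(x_1,x_2)\ni x$. Then $\cG_Ih(x)=u(x_1)(x_2-x)/|I|$, while
\[
 \cG_I\rho(x)\ge\frac{x_2-x}{|I|}\int_{x_1}^x(y-x_1)\rho(y)\,dy.
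\]
If $u(x_1)\ne0$, the integral is at least $cx^2\rho(x)$. Negative $x$ are treated in the same way, and \eqref{eq:decay} follows. Moreover, $\Theta^{p-2}$ is a constant multiple of $\rho^{2-p}\Lambda^{p-2}$, and $\rho^{2-p}$ is locally integrable since $\theta<1$.

Let $\Phi''=\rho$. The function $u-\lambda\Phi+\omega_\lambda$ is the least concave majorant in $x$ of $u-\lambda\Phi$. It is affine on each component of the bounded open set $\Omega_\lambda$, and tangent to $u-\lambda\Phi$ elsewhere. Thus $\omega_\lambda$ is a compactly supported $C^{1,1}$ function of $x$, and almost everywhere
\begin{equation}\label{eq:obst}
 \partial_{xx}\omega_\lambda=(\lambda\rho-h)1_{\Omega_\lambda},\qquad h\le\lambda\rho\ \text{ outside }\Omega_\lambda.
\end{equation}
In particular,
\begin{equation}\label{eq:hL}
 h\le(1+\gamma)\Lambda\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:obst}
We have
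\begin{equation}\label{eq:first}
 \int_\cQ\Theta^{p-2}s\,(h-\sigma\Lambda)\,dx\,dt\le0.
\end{equation}
If $\gamma>0$ and $\rho$ is the weight of Lemma \ref{lem:weight}, then for every $t$,
\begin{equation}\label{eq:second}
 \int_\bR\Theta^{p-2}\Lambda(\nu\Lambda-h)\,dx\le0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:obst}, $\omega_\lambda(t,\cdot)$ maximizes the concave functional
\[
 \int_\bR\big(\varphi\,(h(t,\cdot)-\lambda\rho)-\tfrac12\varphi_x^2\big)\,dx
\]
over nonnegative compactly supported Lipschitz functions $\varphi$. Call the maximum $e(t)$. Then $e\ge0$, $e(0)=0$, and
\[
 e(t')-e(t)\ge\int_\bR\omega_\lambda(t,x)\big(h(t',x)-h(t,x)\big)\,dx\quad\text{for all }t,t'.
\]
Hence $e$ is Lipschitz. Since $h_t=s_{xx}$, we get $e'=\int\omega_\lambda s_{xx}\,dx=\int_{\Omega_\lambda}(\lambda\rho-h)s\,dx$ for almost every $t$. Therefore
\[
 \int_0^1\int_{\Omega_\lambda}(h-\lambda\rho)s\,dx\,dt=-e(1)\le0.
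\]
Multiply by $(p-2)\lambda^{p-3}$ and integrate in $\lambda$. This gives \eqref{eq:first}, because $(p-2)(1+\gamma)/(p-1)=\sigma$.

Next fix $t$. For $x\notin Z$, the function $\lambda\mapsto\omega_\lambda(x)$ is convex and vanishes for $\lambda\ge\Theta(x)$. For smaller $\lambda$ the supremum defining it is attained at the component $I$ of $\Omega_\lambda$ containing $x$. Its derivative is then $-\cG_I\rho(x)$ for almost every such $\lambda$. For smooth $\varphi$, \eqref{eq:obst} and the symmetry of $\cG_I$ yield
\[
 \int_{\Omega_\lambda}(\lambda\rho-h)\varphi=\int_\bR\omega_\lambda\varphi''
 =\int_\lambda^\infty\sum_{I}\int_I\rho\,(\ell_I\varphi-\varphi)\,dx\,d\lambda',
\]
where $I$ runs over the components of $\Omega_{\lambda'}$. As $\int\Theta\rho<\infty$, the equality of the outer terms extends to continuous $\varphi$ by uniform approximation on $\overline{\Omega_\lambda}$. Take $\varphi=\rho$ and apply Lemma \ref{lem:weight}:
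\[
 \int_{\Omega_\lambda}(\lambda\rho-h)\rho\le\frac\gamma{1+\gamma}\int_\bR(\Theta-\lambda)_+\rho^2.
\]
Integration against $(p-1)\lambda^{p-2}d\lambda$ gives
\[
 \frac1p\Big(p-1-\frac\gamma{1+\gamma}\Big)\int_\bR\Theta^p\rho^2\le\int_\bR\Theta^{p-1}\rho h.
\]
The constant on the left is $\nu/(1+\gamma)$, which proves \eqref{eq:second}.
\end{proof}

\subsection{Equal exponents}

For use in Section \ref{sec:sep}, we allow an extra product factor in the coefficient.

\begin{lemma}\label{lem:diag}
Fix $L\ge1$. Let $\cA$ consist of the coefficients $a=b(t)d(x)\tilde a(t,x)$, where $L^{-1}\le b,d\le L$ and $\tilde a$ satisfies \eqref{eq:ell}. Then $(p,p)$ is good for $\cA$ whenever $|1-2/p|<\kappa$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:good} we may assume $2<p<p_+$. Take $\bar q=p$, $\gamma=0$, and $\rho=1/d$. By \eqref{eq:obst}, $\int_{\Omega_\lambda}(\lambda\rho-h)\,dx=0$. Integrating against $(p-1)\lambda^{p-2}d\lambda$, we get $\int\Theta^{p-1}(\nu\Lambda-h)\,dx=0$ for every $t$. Multiply this by $\mu b(t)$, integrate in $t$, and add \eqref{eq:first}. Since $\Theta=d(x)\Lambda$, the result is
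\[
 \int_\cQ b(t)d(x)\,\Theta^{p-2}B\Big(\tilde ah+\frac f{bd},\,h,\,\Lambda\Big)\le0.
\]
Lemma \ref{lem:form} and Young's inequality give $\int\Lambda^p\le N\int\Lambda^{p-2}f^2$. By H\"older's inequality, \eqref{eq:decay}, and \eqref{eq:hL}, we obtain $\int h_+^p\le N\int|f|^p$. Apply the same bound to $-u$.
\end{proof}

\subsection{Unequal exponents}

\begin{lemma}\label{lem:above}
Every $(p,q)\in\cR_\kappa$ with $2<p<q$ is good.
\end{lemma}

\begin{proof}
Choose $\bar q>q$ with $(p,\bar q)\in\cR_\kappa$. Let $E$ be a finite union of intervals, and let $\rho=r(x)^\gamma$. By Lemma \ref{lem:obst}, $\int_\cQ\Theta^{p-2}B(ah+f,h,\Lambda)\le0$. We conclude as in the previous proof, now with the weight $\rho^{2-p}=r(x)^{-\theta}$. In terms of
\begin{equation}\label{eq:HF}
 H(x)=\int_0^1|h|^p\,dt,\qquad F(x)=\int_0^1|f|^p\,dt,
\end{equation}
this gives
\[
 \int_EH\,dx\le\int_\bR r(x)^{-\theta}H\,dx\le N\int_\bR r(x)^{-\theta}F\,dx,\qquad N=N(\kappa,p,\bar q).
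\]
Cut each initial interval into $n$ equal pieces. This does not change $r(x)$ outside $E$. On $E$, the functions $r(x)^{-\theta}$ converge weakly in $L_1$ to $1/(1-\theta)$ as $n\to\infty$. Since $F$ is bounded, we obtain
\[
 \int_EH\le N\int_\bR\min\{1,r(x)^{-\theta}\}F\,dx\le N|E|\int_0^\infty\min\{1,r^{-\theta}\}F^*(r|E|)\,dr.
\]
Here $F^*$ is the decreasing rearrangement, and we used $|E_r|=r|E|$. Taking the supremum over sets with $|E|=y$,
\[
 H^*(y)\le N\int_0^\infty\min\{1,r^{-\theta}\}F^*(ry)\,dr.
\]
By Minkowski's inequality,
\[
 \|H\|_{L_{q/p}}\le N\|F\|_{L_{q/p}}\int_0^\infty\min\{1,r^{-\theta}\}\,r^{-p/q}\,dr.
\]
The integral is finite because $p<q<\bar q$.
\end{proof}

\section{The positive estimates for \texorpdfstring{$p<2$}{p<2}}\label{sec:below}

In this section $p<2$, $p<\bar q$, and $(p,\bar q)\in\cR_\kappa$. We keep the notation \eqref{eq:param} and \eqref{eq:HF}. For a fixed $u\in\cD$, inequality \eqref{eq:est} is stable under bounded almost everywhere convergence of the coefficient. We may therefore assume that $a$ is smooth with bounded derivatives, provided the constants depend only on $\kappa$ and the exponents.

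\subsection{Homogeneous equations}

For an interval $I$, let $nI$ be the concentric interval of length $n|I|$.

\begin{lemma}\label{lem:hom}
Let $h$ be a smooth solution of $h_t=(ah)_{xx}$ in $[0,1]\times4I$ that vanishes near $t=0$. Then for every measurable $E\subset I$,
\[
 \int_EH\,dx\le N\Big(\frac{|E|}{|I|}\Big)^\theta\int_{4I}H\,dx.
\]
\end{lemma}

\begin{proof}
We may assume that $E$ is a finite union of intervals. Choose $J_0=[x_-,x_+]$ with $3I\subset J_0\subset4I$ and $|I|H(x_\pm)\le2\int_{4I}H$. It suffices to prove
\begin{equation}\label{eq:bdry}
 \int_EH\le N(|E|/|I|)^\theta\,|I|\,\big(H(x_-)+H(x_+)\big).
\end{equation}
Consider the solution in $[0,1]\times J_0$ with zero initial data and lateral data $(h^2+\epsi e^{-1/t})^{1/2}$. It is smooth up to the boundary. By the maximum principle it dominates $|h|$ and is positive for $t>0$. As $\epsi>0$ is arbitrary, we may assume in proving \eqref{eq:bdry} that $h(0,\cdot)=0$ and $h>0$ for $t>0$.

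Put $s=ah$, so that $h_t=s_{xx}$. With $\mu$ from Lemma \ref{lem:form}, let
\[
 U(\Lambda,s)=\frac{\Lambda^{p-1}s}{p-1}-\frac{\mu\Lambda^p}p,\qquad \Lambda,s>0.
\]
This function is affine in $s$ and, since $p<2$, concave in $\Lambda$. Also $U\le Ns^p$, and
\begin{equation}\label{eq:UB}
 (1-\theta)U+(h-\Lambda)U_\Lambda=\Lambda^{p-2}B(s,h,\Lambda)\ge c\Lambda^{p-2}(h^2+\Lambda^2)\ge ch^p.
\end{equation}
Let $J=[x_1,x_2]\subset J_0$ have length $2r$. Let $\ell_i$ be the affine function equal to $1$ at $x_i$ and to $0$ at the other endpoint. Write $s_i,h_i$ for the values of $s,h$ at $x_i$, and define
\[
 \Lambda_i(t)=\frac1r\int_Jh\,\ell_i\,dx,\qquad V(J)=r\sum_{i=1}^2\int_0^1U(\Lambda_i,s_i)\,dt.
\]
We examine how $V$ changes under the two operations that define $E_r$.

\emph{Expansion.} Let $J=J_r=[x_0-r,x_0+r]$ and $t>0$. Direct differentiation, and the identity $r\partial_t\Lambda_2=\int_Js_{xx}\ell_2$, give
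\[
 r\partial_r\Lambda_2=h_2-\Lambda_2-\tfrac12(\Lambda_2-\Lambda_1),\qquad
 r\partial_rs_2=r^2\partial_t\Lambda_2+\tfrac12(s_2-s_1).
\]
The same formulas hold with the indices exchanged. Write $[\,\cdot\,]$ for the value at index $2$ minus the value at index $1$. Then
\begin{align*}
 r^\theta\partial_r\Big(r^{1-\theta}\sum_iU(\Lambda_i,s_i)\Big)
 ={}&\sum_i\big((1-\theta)U+(h_i-\Lambda_i)U_\Lambda\big)(\Lambda_i,s_i)\\
 &+\frac{r^2}{p(p-1)}\partial_t\sum_i\Lambda_i^p
 +\frac12\big([U_s][s]-[U_\Lambda][\Lambda]\big).
\end{align*}
The expression $[U_s][s]-[U_\Lambda][\Lambda]$ is the mean of $U_{ss}[s]^2-U_{\Lambda\Lambda}[\Lambda]^2$ along the segment joining the two points, so it is nonnegative. The time derivative has a nonnegative integral, because $\Lambda_i(0)=0$. By \eqref{eq:UB}, for $r_1<r_2$,
\begin{equation}\label{eq:expand}
 r_2^{-\theta}V(J_{r_2})-r_1^{-\theta}V(J_{r_1})\ge c\int_{J_{r_2}\setminus J_{r_1}}|x-x_0|^{-\theta}H\,dx.
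\end{equation}
Since $V(J_{r_1})=O(r_1)$, letting $r_1\to0$ also gives
\begin{equation}\label{eq:Vlow}
 V(J)\ge c\int_JH\,dx\ge0.
\end{equation}

\emph{Merging.} Let $J=[x_1,x_0]$ and $J'=[x_0,x_2]$ have lengths $2r$ and $2r'$. We claim that
\begin{equation}\label{eq:merge}
 V(J)+V(J')\le V(J\cup J').
\end{equation}
Let $\ell_0$ be the tent function on $J\cup J'$ with $\ell_0(x_0)=1$, and put $\Lambda_0=(r+r')^{-1}\int h\ell_0$. By concavity, the two terms of $V(J)+V(J')$ attached to $x_0$ add up to at most $(r+r')\int U(\Lambda_0,s_0)\,dt$. Testing $h_t=s_{xx}$ with $\ell_0$ gives
\[
 (r+r')s_0=r's_1+rs_2-2rr'(r+r')\partial_t\Lambda_0.
\]
Since $U$ is affine in $s$ and $\int_0^1\Lambda_0^{p-1}\partial_t\Lambda_0\,dt\ge0$, we get
\[
 (r+r')\int_0^1U(\Lambda_0,s_0)\,dt\le r'\int_0^1U(\Lambda_0,s_1)\,dt+r\int_0^1U(\Lambda_0,s_2)\,dt.
\]
If $\Lambda_1$ is the average attached to $x_1$ in $J$, then the one attached to $x_1$ in $J\cup J'$ is $(r\Lambda_1+r'\Lambda_0)/(r+r')$. The analogous formula holds at $x_2$. Concavity at $x_1$ and at $x_2$ now gives \eqref{eq:merge}.

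\emph{Conclusion.} Put $R=|I|/|E|$. Each component of $E_R$ meets $I$ and has length at most $|I|$, so $E_R\subset J_0$. By \eqref{eq:expand} and \eqref{eq:merge}, the sum of $r^{-\theta}V(J)$ over the components $J$ of $E_r$ is nondecreasing for $1\le r\le R$. Using \eqref{eq:Vlow} and \eqref{eq:merge} once more,
\[
 c\int_EH\le R^{-\theta}V(J_0).
\]
The bound $U\le Ns^p$ yields \eqref{eq:bdry}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pos}}

First let $(p,q)\in\cR_\kappa$ with $p<2$ and $p<q$. Choose $\bar q>q$ with $(p,\bar q)\in\cR_\kappa$. Let $u\in\cD$, $h=u_{xx}$, and $f=u_t-ah$. Denote by $M$ the uncentered maximal operator on $\bR$. For $\epsi\in(0,1)$ and $\lambda>0$, let $I$ be a component of the bounded open set
\[
 O_\lambda=\{M(H+F/\epsi)>\lambda\}.
\]
The interval $5I$ contains a point outside $O_\lambda$, so $\int_{5I}(H+F/\epsi)\le5\lambda|I|$.

Take a smooth cutoff $\chi(x)$ equal to $1$ on $4I$ and supported in $5I$. Write $u=u^1+u^2$, where $u^1$ solves \eqref{eq:nondiv} with right side $\chi f$ and zero initial data. Both functions are smooth and vanish near $t=0$. Define $H_k$ from $u^k_{xx}$ as in \eqref{eq:HF}. By Lemmas \ref{lem:diag} and \ref{lem:good},
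\[
 \int_\bR H_1\le N\epsi\lambda|I|,\qquad\text{and hence}\qquad \int_{4I}H_2\le N\lambda|I|.
\]
Let $R>1$. Lemma \ref{lem:hom} applies to $u^2_{xx}$. With $E=I\cap\{H_2>R\lambda/4\}$ it gives $|E|\le NR^{-\bar q/p}|I|$. Since $H\le2(H_1+H_2)$, Chebyshev's inequality for $H_1$ and summation over $I$ give
\[
 |\{H>R\lambda\}|\le N\big(\epsi R^{-1}+R^{-\bar q/p}\big)|O_\lambda|.
\]
Put $m=q/p>1$. Integrating against $\lambda^{m-1}d\lambda$ and using the maximal theorem,
\[
 \|H\|_{L_m}^m\le N\big(\epsi R^{m-1}+R^{m-\bar q/p}\big)\|H+F/\epsi\|_{L_m}^m.
\]
The left side is finite. Choosing $R$ large and then $\epsi$ small, we absorb $H$ and conclude that $(p,q)$ is good.

Together with Lemmas \ref{lem:diag} and \ref{lem:above}, this covers all pairs in $\cR_\kappa$ with $p\ne2$ and $q\ge p$. The set $\cR_\kappa$ is open and invariant under $(p,q)\mapsto(p',q')$. Lemma \ref{lem:good} therefore gives the pairs with $q<p$ and $p\ne2$ by duality, the pairs with $p=2$ by convexity, and then unique solvability. \qed

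\section{Construction of the counterexample}\label{sec:counter}

\subsection{Finite models}

Consider finitely many independent random variables with finite ranges, listed in the order $\xi_1,\tau_1,\xi_2,\tau_2,\dots$. Some of them may be trivial. We regard $\xi=(\xi_k)$ as space and $\tau=(\tau_k)$ as time, and define $\|\cdot\|_{p,q}$ by averaging first in $\tau$.

Every function of $(\tau,\xi)$ is the sum of its mean and its martingale differences. Let $\cH$ be the space of functions whose mean and whose differences at the $\tau$-steps vanish. Let $\Pi$ be the orthogonal projection onto $\cH$. A \emph{model} is such a list together with a positive function $\sfa(\tau,\xi)$. For each $f$ there is a unique $h\in\cH$ with
\[
 s:=\sfa h+f\in\cH^\perp.
\]
It is given by $h=T_\sfa f$, where $T_\sfa=-(\Pi\sfa|_\cH)^{-1}\Pi$. This operator is symmetric, so its norms satisfy
\begin{equation}\label{eq:sym}
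 \|T_\sfa\|_{p,q}=\|T_\sfa\|_{p',q'}.
\end{equation}

We shall construct martingales $(s,h)$ in which $h$ starts from $1$ and changes only at $\xi$-steps, while $s$ changes only at $\tau$-steps. If $\sfa$ is a constant multiple of the final ratio $s/h$, then the final value of $h$ satisfies
\begin{equation}\label{eq:Ta}
 T_\sfa\sfa=h-1.
\end{equation}

\begin{lemma}\label{lem:transfer}
Suppose that $\|T_\sfa\|_{p,q}>R$. Then there are step functions $\tau(t)$, $\xi(x)$ on $(0,1)$ and $u\in C_0^\infty((0,1)^2)$ such that, with $a(t,x)=\sfa(\tau(t),\xi(x))$,
\begin{equation}\label{eq:viol}
 \|u_{xx}\|_{p,q}>R\,\|u_t-au_{xx}\|_{p,q}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $h\in\cH$ and $s\in\cH^\perp$ with $\|h\|_{p,q}>R\|s-\sfa h\|_{p,q}$. Multiply both by an independent fair sign, placed first in the list as a time variable. Then $s$ has mean zero. Realize each variable as a step function on its own copy of $\bR/\mathbb Z$, and use the same letters for the coordinates on these circles. We have
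\[
 s=\sum_ks_k(\xi_1,\tau_1,\dots,\xi_k,\tau_k),\qquad h=\sum_kh_k(\xi_1,\tau_1,\dots,\xi_k),
\]
where each term has mean zero in its last variable. Mollification preserves this structure and the strict inequality, so we may assume that all terms are smooth. Choose smooth periodic $S_k,W_k$, depending on the same variables, with $\partial_{\tau_k}S_k=s_k$ and $\partial_{\xi_k}^2W_k=h_k$.

For a large integer $m$, put $M_k=m^{3^k}$ and $N_k=M_k^3$. Fix $0\ne\chi\in C_0^\infty(0,1)$ and set
\[
 u=\chi(t)\chi(x)\sum_k\big(N_k^{-1}S_k+M_k^{-2}W_k\big),\qquad \tau_k=N_kt,\quad \xi_k=M_kx.
\]
As $m\to\infty$, we have $M_k^2/N_k\to0$ and $N_{k-1}/M_k^2\to0$. Hence, uniformly,
\[
 (u_t,u_{xx})=\chi(t)\chi(x)\,(s,h)+o(1).
\]
Every fixed nontrivial integer combination of the $N_k$ tends to infinity in absolute value. Thus $(t,\tau(t))$ becomes equidistributed, and so does $(x,\xi(x))$. Since $s,h$ are smooth and $\sfa$ is a step function, the inner integrals converge uniformly in $\xi$, and their limits are Riemann integrable in $\xi$. The two norms in \eqref{eq:viol} therefore tend to $\|h\|_{p,q}$ and $\|s-\sfa h\|_{p,q}$, each multiplied by $\|\chi\|_{L_p}\|\chi\|_{L_q}$.
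\end{proof}

\subsection{A branching process on two rays}

Let $C_\kappa(p,q)$ be the supremum of $\|T_\sfa\|_{p,q}$ over all models with $\kappa\le\sfa\le\kappa^{-1}$.

\begin{lemma}\label{lem:cascade}
We have $C_\kappa(p,q)=\infty$ in each of the following cases:

(i) $p-1\le K$ and $(p-1)(q-1)>K^2$;

(ii) $p-1>K$.
\end{lemma}

\begin{proof}
(i) Define $\bar q$ by $(p-1)(\bar q-1)=K^2$, so that $p\le\bar q<q$. Put
\[
 k=1/K,\qquad \nu=1-1/\bar q,\qquad y_\pm=\nu(1\pm k),\qquad \lambda_\pm=\frac{1-\epsi y_\pm}{1-\epsi},
\]
where $\epsi=1/m$ and $m$ is a large integer. Since $\bar q-1\ge K$, we have $y_-<1\le y_+$. Hence $\lambda_+\le1<\lambda_-$.

The process moves between the rays $\Gamma_\pm=\{h=(1\pm k)s,\ s>0\}$. It starts at the point of $\Gamma_-$ with $h=1$. Let $\xi_1,\dots,\xi_n$ be uniformly distributed on $\mathbb Z/m\mathbb Z$. Suppose that before round $l$ the process has not stopped and $(s,h)\in\Gamma_\pm$.
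\begin{itemize}
\item If $\xi_l=0$, multiply $h$ by $y_\pm$ and stop.
\item Otherwise, multiply $h$ by $\lambda_\pm$. For small $\epsi$ the new point lies between the two rays. Use $\tau_l$ to split $s$ into the values $h/(1+k)$ and $h/(1-k)$, preserving its mean.
\end{itemize}
The probabilities in the last splitting depend only on the initial ray, so $\tau_l$ can be taken to be a pair of coins. This defines a martingale. After $n$ rounds,
\[
 \nu(1-k)^2\le h/s\le\nu(1+k)^2
\]
everywhere. As $\kappa=(1-k)/(1+k)$, the function $\sfa=\nu(1-k^2)s/h$ takes values in $[\kappa,\kappa^{-1}]$. By \eqref{eq:Ta}, it suffices to show that $\|h\|_{p,q}\to\infty$ as $n\to\infty$.

Consider $Y(s,h)=h^{p-1}(s-h/p')$. On $\Gamma_\pm$,
\[
 Y=\frac{1\mp(p-1)k}p\,h^{p-1}s\ge0,\qquad hY_h=\mp(p-1)k\,h^{p-1}s.
\]
Using $(p-1)\nu k^2=1/\bar q$, we find on both rays
\[
 (1-y_\pm)\,hY_h=\frac p{\bar q}\,Y.
\]
Consequently,
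\[
 Y(s,\lambda_\pm h)\ge\big(1+\epsi p/\bar q-N\epsi^2\big)Y(s,h)\quad\text{on }\Gamma_\pm.
\]
This includes the case $p=\bar q$, in which $Y=0$ on $\Gamma_+$ and $\lambda_+=1$. The time splittings preserve the mean of $Y$, because $Y$ is affine in $s$. Also $Y>0$ at the starting point, and $Y\le Nh^p$ on the rays. The event that the process never stops depends only on $\xi$ and has probability $(1-\epsi)^n$. Thus
\[
 \|h\|_{p,q}^q\ge c\Big((1-\epsi)\big(1+\epsi p/\bar q-N\epsi^2\big)^{q/p}\Big)^n.
\]
Since $q>\bar q$, the right side tends to infinity if $\epsi$ is small.

(ii) Here $p>p_+$. Apply (i) to the pair $(p_+,p)$. It gives models with $\|h\|_{p,p}\ge\|h\|_{p_+,p}\to\infty$. Put a new time variable $\tau_0$, uniform on $(\mathbb Z/m\mathbb Z)^n$, at the beginning of the list, and replace $\xi$ by $\xi+\tau_0$ in $s$, $h$, and $\sfa$. The martingale structure is unchanged. For each fixed $\xi$, the distribution of the new $h$ in the time variables is the full distribution of the old $h$. Its $(p,q)$ norm is therefore the old $(p,p)$ norm, for every $q$.
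\end{proof}

\subsection{Proof of Theorem \ref{thm:neg}}

Suppose that $C_\kappa(p,q)<\infty$. Let $\kappa'<\kappa$ and $\kappa'\le\sfa\le1/\kappa'$, and let $\sfa_0$ be the truncation of $\sfa$ to $[\kappa,\kappa^{-1}]$. The identity
\[
 T_\sfa f=T_{\sfa_0}\big(f+(\sfa-\sfa_0)T_\sfa f\big)
\]
shows that $C_{\kappa'}(p,q)<\infty$ if $\kappa'$ is close to $\kappa$. Lemma \ref{lem:cascade}, applied with $\kappa'$, then gives $p-1<K$ and $(p-1)(q-1)<K^2$. By \eqref{eq:sym}, the same holds for $(p',q')$. Hence $(p,q)\in\cR_\kappa$.

For each $(p,q)\notin\cR_\kappa$ and each positive integer $R$, Lemma \ref{lem:transfer} thus provides a pair $(a,u)$ satisfying \eqref{eq:ell} and \eqref{eq:viol}. After mollifying $a$ and changing it off the support of $u$, we may assume that it is smooth and equals $1$ near the boundary of the unit square. Inequality \eqref{eq:viol} persists for nearby exponents, so countably many pairs suffice for all $R$ and all $(p,q)\notin\cR_\kappa$. List them so that each occurs infinitely often.

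Translations and parabolic dilations preserve \eqref{eq:viol}. Move the $n$th pair into a rectangle $I_n\times J_n\subset\cQ$, in such a way that the closed intervals $I_n$ are disjoint, the closed intervals $J_n$ are disjoint, and the rectangles shrink to a point of $\cQ$. Put $a=1$ outside the rectangles. For each $(p,q)\notin\cR_\kappa$, a subsequence of the rescaled functions, suitably normalized, satisfies \eqref{eq:fail}. The lower-order terms tend to zero by Poincar\'e's inequality in $x$, since $|J_n|\to0$. \qed

\begin{proof}[Proof of Corollary \ref{cor:div}]
For existence take $v=u_x$, with $u$ from Theorem \ref{thm:pos}. For the counterexample take $v=\phi_{n,x}$. To prove uniqueness, let $v$ solve \eqref{eq:div} with zero data, and let $u\in\mathring W^{1,2}_{p,q}$ solve $u_t-u_{xx}=(a-1)v_x$. Then $v-u_x\in L_{p,q}$ solves the heat equation with zero data, so $v=u_x$. Hence $u_t-au_{xx}=0$, and Theorem \ref{thm:pos} gives $u=0$.
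\end{proof}

\section{Coefficients with separated variables}\label{sec:sep}

The idea is that rapid oscillation in time replaces a coefficient by its arithmetic mean, while rapid oscillation in space replaces it by its harmonic mean. For a matrix of rank two these operations do not commute. The two orders give two different values, and we use them as the two phases of a staircase.

\begin{proof}[Proof of Theorem \ref{thm:sep}]
We can write $A_{ij}=b_id_j\tilde A_{ij}$ with $b_i,d_j>0$, where each row and each column of $\tilde A$ consists of $\delta$ and $\delta^{-1}$. Part (i) follows from Lemmas \ref{lem:diag} and \ref{lem:good}.

For (ii) we may assume $\delta<1$. Put $\delta_*=2\delta/(1+\delta^2)$. Multiplying $A$ by a constant only multiplies the operators $T_\sfa$ by a constant. In estimating them we may thus assume that $b_1^{-1}+b_2^{-1}=d_1+d_2=2$. Then
\begin{equation}\label{eq:means}
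 \sum_i\frac{A_{ij}}{2b_i}=\frac{d_j}{\delta_*},\qquad \sum_j\frac{d_j}{2A_{ij}}=\frac1{b_i\delta_*}.
\end{equation}
Fix a small $\epsi>0$. Put $\epsi_l=\epsi$ for $l\le n$, $\epsi_{n+1}=1/(1+\delta_*)$, and $\epsi_{n+2}=1$. For $l\le n+1$ set
\[
 \epsi_l'=\frac{\epsi_l}{1-\epsi_l\delta_*},\qquad \lambda_l=\frac{1-\epsi_l\delta_*}{1-\epsi_l}.
\]
We use variables $\xi_1,\tau_1,\dots,\tau_{n+1},\xi_{n+2}$ with values in $\{0,1,2\}$. For $i,j\in\{1,2\}$, let $\xi_l=j$ with probability $\epsi_ld_j/2$, and let $\tau_l=i$ with probability $\epsi_l'/(2b_i)$. The \emph{labels} $i(\tau)$ and $j(\xi)$ are the first nonzero entries of $\tau$ and $\xi$. They exist because $\epsi_{n+1}'=\epsi_{n+2}=1$. Set $\sfa=A_{i(\tau)j(\xi)}$.

Start from $(s,h)=(1,1)$. As long as no label has appeared, apply the following rules in round $l$.
\begin{itemize}
\item At the $\xi$-step, where $s=h$, replace $h$ by $\delta_*s/d_j$ if $\xi_l=j\ne0$, and by $\lambda_lh$ if $\xi_l=0$.
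\item At the $\tau$-step, where $h=\lambda_ls$, replace $s$ by $\delta_*b_ih$ if $\tau_l=i\ne0$, and by $h$ if $\tau_l=0$.
\end{itemize}
These steps preserve the mean, since
\[
 \epsi_l\delta_*+(1-\epsi_l)\lambda_l=1,\qquad \lambda_l\big(\epsi_l'\delta_*+1-\epsi_l'\big)=1.
\]
After the first label has appeared, keep $(s,h)$ fixed until the second one appears. At that step change $s$ if it is a $\tau$-step, and $h$ if it is a $\xi$-step, so that $s=A_{ij}h$. Then stop. By \eqref{eq:means}, this also preserves the mean.

At the end $s=\sfa h$ everywhere, so \eqref{eq:Ta} applies. By Jensen's inequality on the event that no label appears in the first $n$ rounds,
\[
 \|h\|_{p,p}^p\ge\big((1-\epsi_1)(1-\epsi_1')\lambda_1^p\big)^n
 =\big(1+\epsi\,(p(1-\delta_*)-2)+O(\epsi^2)\big)^n.
\]
If $1-2/p>\delta_*$ and $\epsi$ is small, this tends to infinity. By \eqref{eq:sym}, the norms $\|T_\sfa\|_{p,p}$ of these models are unbounded whenever $|1-2/p|>\delta_*$.

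Lemma \ref{lem:transfer} turns the models into coefficients of the form \eqref{eq:sep} with step functions $i$ and $j$. Place countably many of them in rectangles $I_n\times J_n$ as in the proof of Theorem \ref{thm:neg}, this time without mollifying. Since the $I_n$ are disjoint and the $J_n$ are disjoint, this defines $i$ on $\bigcup I_n$ and $j$ on $\bigcup J_n$. Extend both by $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
Move a constant from $\alpha$ to $\beta$ so that their essential infima agree. Then $\kappa/2\le\alpha,\beta\le\kappa^{-1}$, and
\[
 2\le\frac{\alpha+\beta}{\sqrt{\alpha\beta}}\le\frac4\kappa.
\]
Up to a constant factor, this quotient satisfies \eqref{eq:ell} with $\sqrt{\kappa/2}$ in place of $\kappa$. Solvability follows from Lemmas \ref{lem:diag} and \ref{lem:good}.

For the counterexample, let $\alpha$ and $\beta$ take the values $\kappa/2$ and $1/(2\kappa)$. The matrix of their sums has $\delta^2=2\kappa/(1+\kappa^2)$. Hence $2\delta/(1+\delta^2)<\sqrt{8\kappa}$, and Theorem \ref{thm:sep} (ii) applies.
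\end{proof}

\end{document}
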